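\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ssym}{\mathfrak{S}Sym}
\newcommand{\wsym}{\mathcal{W}Sym}
\newcommand{\ysym}{\mathcal{Y}Sym}
\newcommand{\dsym}{\Delta Sym}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\falg}{\widetilde{\mathcal{A}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cyclohedron and simplex algebras from height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

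\begin{abstract}
We give a short proof of the theorem of Forcey and Springfield that the
vertices of the cyclohedra, and more generally their faces, span an
associative graded algebra lying between those of the permutohedra and the
associahedra. Every tubing consists of the components of the sublevel sets of
a function on the nodes. Cutting that function at a height factors the tubing
as a term of a product. This one identity shows that the product is well
defined, that it is associative, and that the Tonks projections preserve it.
The algebras of simplices are also recovered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: The cyclohedron algebra}
In 2009 Forcey and Springfield \cite{FS} placed a graded algebra $\wsym$,
spanned by the vertices of the cyclohedra, between the Malvenuto--Reutenauer
algebra of permutations \cite{MR} and the Loday--Ronco algebra of binary trees
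\cite{LR}. They extended it to all faces, as Chapoton \cite{Ch} had done for
the two older algebras. Their product takes tubings of two small cycles,
interleaves the nodes on a large cycle, breaks up the tubes of the first
factor, and enlarges those of the second.

Their proof has several stages. The product is set up through the facet
theorem of Carr and Devadoss \cite{CD}, and six cases are checked to see that
its terms are tubings. The Tonks projection \cite{To} is factored into
deletions of single edges, which are shown to be surjective and to commute.
With these, the products on complete graphs and on cycles are compared tube by
tube. Associativity is then inherited from \cite{MR} for vertices and from
\cite{Ch} for faces.

The closest later work is that of Barnard and McConville \cite{BM}, whose
coalgebras of maximal tubings on restriction-compatible families of graphs
provide a dual setting for the vertex algebras. Other products on tubings are
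due to Ronco \cite{Ro} and to Curien, Delcroix-Oger and Obradovi\'c
\cite{CDO}. The latter construction covers the cyclohedra but, as its authors
note, gives a product different from that of \cite{FS}.

\subsection{Background: Height functions}
Assign a height $h(i)$ to each node of a graph, and let the nodes appear in
order of height. The connected components seen along the way form a tubing
$T(h)$. This construction is well known: $T(h)$ labels the face on which $h$
is maximal in Postnikov's realization of the graph associahedron \cite{Po};
see \cite[Section 2.2]{BM} for vertices. Write $u*v$ for a single term of the
product of \cite{FS}. Our proof rests on the identity
\[
T(h)=T(h|_A)*T(h|_B)
\]
for any division of the nodes into a lower part $A$ and an upper part $B$.
The right side is a tubing because the left side is. Cutting at two heights,
in either order, gives associativity.

The idea of lifting tubings to permutations or ordered partitions belongs to
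Forcey and Springfield, and the identity is a form of the termwise equation in
the proof of \cite[Theorem 5.6]{FS}. It is also related to the way Aguiar and
Ardila \cite{AA} factor a face of a generalized permutohedron into a
restriction and a contraction. Our contribution is to prove the identity
first, one sublevel set at a time, and to let it replace all the stages listed
above. Sublevel sets form a chain, so no pairs of tubes in a product have to
be compared. The proof of associativity needs no facet theorem, no edge
deletions and no previously known algebra, and it treats vertices and faces
together.

\subsection{Summary}
\subsubsection{Notation}
Vector spaces are over $\Q$, and $[n]=\{1,\dots,n\}$. The algebras on the
vertices of the permutohedra, cyclohedra, associahedra and simplices are
$\ssym$, $\wsym$, $\ysym$ and $\dsym$. A tilde indicates the version on all
faces. Statements of \cite{FS} are numbered as in its arXiv version.

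\subsubsection{Main results}
Theorem~\ref{t:cut} is the identity above. Theorem~\ref{t:main} deduces that
$\wsym$ and $\widetilde{\wsym}$ are associative graded algebras
\cite[Theorems 5.3 and 6.4]{FS}. Theorem~\ref{t:hom} and
Corollary~\ref{c:between} give the surjections $\ssym\to\wsym\to\ysym$
\cite[Theorems 5.6 and 5.7]{FS}. Theorems~\ref{t:hopf} and~\ref{t:delta}
cover the simplices \cite[Theorems 7.3 and 7.11, Lemma 7.5]{FS}.

\subsubsection{Overview of subsequent sections}
Section~\ref{s:review} contains the definitions. The proof of the main theorem
is Section~\ref{s:height} together with the first part of
Section~\ref{s:cyclo}. The rest of Section~\ref{s:cyclo} concerns
homomorphisms, and Section~\ref{s:simp} concerns simplices.

\section{Review of tubings and their product}\label{s:review}

\begin{defn}[\cite{CD}]
Let $\Gamma$ be a connected graph on a finite set $V$. A \emph{tube} is a
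nonempty subset of $V$ inducing a connected subgraph. A \emph{tubing} is a set
of tubes, including $V$, in which any two tubes whose union is a tube are
nested. The graph with no nodes has just the empty tubing.
\end{defn}

Tubings label the faces of the graph associahedron of $\Gamma$. Those with
$|V|$ tubes label its vertices, and we call them \emph{vertices} too.

The \emph{components} of a subset $S\subseteq V$ are the maximal tubes
contained in $S$. For any collection $\mathcal S$ of subsets of $V$, put
\[
\Theta_\Gamma(\mathcal S)=
\{\text{components in $\Gamma$ of members of }\mathcal S\}.
\]
On tubings of a graph obtained from $\Gamma$ by adding edges, this is the
generalized Tonks projection of \cite{FS}.

For a finite set $V\subset\Z$, let $K_V$, $C_V$ and $P_V$ be the complete
graph, the cycle and the path on $V$, with the nodes taken in increasing
order. (For $|V|\le2$ the three coincide.) They give the permutohedron, the
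cyclohedron and the associahedron. From now on $G$ is any one of the families
$K$, $C$, $P$.

The tubes of $G_V$ are the nonempty sets $I\cap V$, where $I$ is any subset of
$\Z$ in the case of $K$, an interval or the complement of an interval in the
case of $C$, and an interval in the case of $P$. So for $B\subseteq V$,
\begin{equation}\label{R}
\text{the tubes of $G_B$ are the nonempty sets $t\cap B$ with $t$ a tube of
$G_V$.}\tag{R}
\end{equation}
This restates the property of reconnected complements noted in
\cite[Remark 5.4]{FS}. One of its two inclusions is the anti-strictness
condition of \cite{CDO}.

\begin{defn}\label{d:star}
Let $V=A\sqcup B$, and let $u$ and $v$ be tubings of $G_A$ and $G_B$. For a
tube $s$ of $G_B$, let $\hat s$ be the union of $s$ with the components of $A$
adjacent to it, where components and adjacency are taken in $G_V$. Define
\[
u*v=\Theta_{G_V}(u)\ \cup\ \{\hat s : s\in v\}.
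\]
\end{defn}

For the moment $u*v$ is only a collection of subsets of $V$. It is the
collection written $\overline{\iota(u)}\cup\overline{\hat\iota(v)}$ in
\cite{FS}, for the shuffle $\iota$ that sends the nodes of the first factor
to $A$.

\begin{defn}[{\cite[Definitions 5.2 and 6.3]{FS}}]\label{d:prod}
Let $\falg(G)$ be the graded vector space with a basis element $F_u$ of degree
$n$ for each tubing $u$ of $G_{[n]}$, $n\ge0$. Let $\alg(G)$ be the span of
the vertices. For $u$ and $v$ of degrees $p$ and $q$, set
\[
F_u\cdot F_v=\sum_{\substack{A\sqcup B=[p+q]\\ |A|=p}}F_{u_A*v_B},
\]
where $u_A$ and $v_B$ are the copies of $u$ and $v$ under the increasing
bijections $[p]\to A$ and $[q]\to B$. Put $\wsym=\alg(C)$ and
$\widetilde{\wsym}=\falg(C)$.
\end{defn}

\section{Cutting a height function}\label{s:height}

\subsection{Tubings from heights}

\begin{defn}
The \emph{sublevel sets} of a function $h:V\to\R$ are the sets
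$\{i\in V: h(i)\le c\}$ for $c\in\R$. Let $T(h)=T_G(h)$ be the set of all
their components in $G_V$.
\end{defn}

Note that the graph is determined by the domain of the function. Thus
$T(h|_A)$ is computed in $G_A$.

\begin{lem}\label{l:height}
\textup{(a)} $T(h)$ is a tubing of $G_V$, and is a vertex if $h$ is injective.

\textup{(b)} Every tubing of $G_V$ with $k$ tubes is $T(h)$ for some
surjection $h:V\to[k]$. In particular every vertex comes from an injective
$h$.
\end{lem}

\begin{proof}
(a) The whole set $V$ is a sublevel set. Let $s$ and $t$ be components at
levels $c\le d$. If $s\cup t$ is a tube, then $s\subseteq t$, since $t$ is a
maximal tube at level $d$. If $h$ is injective, the nodes appear one at a
time, and each creates exactly one new component, the one containing it.

(b) List the tubes as $t_1,\dots,t_k$ in weakly increasing order of size, and
put $S_j=t_1\cup\dots\cup t_j$. The inclusion-maximal sets among
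$t_1,\dots,t_j$ are not nested, so no two of them meet or are adjacent. Hence
they are the components of $S_j$, and $t_j$ is one of them. It follows that
$\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=V$, and that the
components of these sets are exactly $t_1,\dots,t_k$. Take $h=j$ on
$S_j\setminus S_{j-1}$.
\end{proof}

\begin{lem}\label{l:break}
Let $\Gamma$ and $\Gamma'$ be graphs on $A$ and $V\supseteq A$, such that each
tube of $\Gamma'$ contained in $A$ is a tube of $\Gamma$. Then
$\Theta_{\Gamma'}(\Theta_\Gamma(\mathcal S))=\Theta_{\Gamma'}(\mathcal S)$ for
any collection $\mathcal S$ of subsets of $A$.
\end{lem}

\begin{proof}
A set $S\subseteq A$ is partitioned by its components in $\Gamma$, and each
tube of $\Gamma'$ inside $S$ lies in one part. So the maximal such tubes can
be found part by part.
\end{proof}

\subsection{The cutting identity}

\begin{thm}\label{t:cut}
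Let $V=A\sqcup B$, and let $h:V\to\R$ satisfy $h(i)<h(j)$ for all $i\in A$ and
$j\in B$. Then
\[
T(h)=T(h|_A)*T(h|_B).
\]
\end{thm}

\begin{proof}
The sublevel sets of $h$ are those of $h|_A$, followed by the sets $A\cup S$
with $S$ a sublevel set of $h|_B$. By \eqref{R} and Lemma~\ref{l:break}, the
sets of the first kind contribute exactly $\Theta_{G_V}(T(h|_A))$ to $T(h)$.
This contribution includes the components of $A$.

Now consider $A\cup S$, and let $s$ be a component of $S$ in $G_B$. By
\eqref{R}, $s=t\cap B$ for a tube $t$ of $G_V$, and $t$ lies in some component
$r$ of $A\cup S$. By \eqref{R} again, $r\cap B$ is a tube of $G_B$. It lies
between $s$ and $S$, so it equals $s$. Thus $r$ consists of $s$ and some
components of $A$. It contains those adjacent to $s$ because it is maximal,
and no others because it is connected. That is, $r=\hat s$.

These sets $\hat s$ cover $S$, so any other component of $A\cup S$ is a
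component of $A$ and has already been counted. As $S$ varies, the sets of the
second kind therefore add exactly $\{\hat s: s\in T(h|_B)\}$.
\end{proof}

\begin{exmp}
On the cycle $C_{[7]}$ take $h=(7,2,5,3,6,1,4)$, and cut above height $4$.
Then $A=\{2,4,6,7\}$ and $B=\{1,3,5\}$. The table shows the new component at
each height, with sets written as strings.
\[
\begin{array}{c|cccc|ccc}
\text{height} & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
T(h|_A) & 6 & 2 & 246 & 2467 & & & \\
T(h|_B) & & & & & 3 & 35 & 135\\ \hline
T(h) & 6 & 2 & 4 & 67 & 234 & 234567 & 1234567
\end{array}
\]
On the large cycle the tubes of $T(h|_A)$ break into $6$, $2$, $4$ and $67$,
while those of $T(h|_B)$ expand to the last three entries.
\end{exmp}

\section{The algebras of vertices and faces of cyclohedra}\label{s:cyclo}

\subsection{Graded algebra structure}

\begin{thm}\label{t:main}
The product of Definition~\ref{d:prod} is well defined. It makes $\falg(G)$ an
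associative graded algebra with unit $F_\emptyset$, and $\alg(G)$ is a
subalgebra. In particular $\wsym$ and $\widetilde{\wsym}$ are associative
graded algebras.
\end{thm}

\begin{proof}
Let $u,v,w$ be tubings on disjoint sets $A,B,D$. Choose their height functions
by Lemma~\ref{l:height}(b). Add constants so that all heights on $A$ are below
those on $B$, and both are below those on $D$. Let $h$ be the resulting
function on $A\cup B\cup D$.

By Theorem~\ref{t:cut}, $u*v=T(h|_{A\cup B})$, which is a tubing. If $u$ and
$v$ are vertices then $h|_{A\cup B}$ is injective, so $u*v$ is a vertex. The
same theorem gives
\[
(u*v)*w=T(h|_{A\cup B})*T(h|_D)=T(h)=T(h|_A)*T(h|_{B\cup D})=u*(v*w).
\]
The operation $*$ commutes with increasing relabelings of the nodes. So
summing this equality over all decompositions $[n]=A\sqcup B\sqcup D$ with
prescribed sizes proves associativity. The grading and the unit are clear from
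the definitions.
\end{proof}

\subsection{Algebra homomorphisms}
Let $(G,H)$ be $(K,C)$, $(C,P)$ or $(K,P)$, so that every tube of $H_V$ is a
tube of $G_V$. For a tubing $u$ of $G_V$ write $\Theta(u)=\Theta_{H_V}(u)$.

\begin{thm}\label{t:hom}
The rule $F_u\mapsto F_{\Theta(u)}$ defines surjective homomorphisms of graded
algebras $\falg(G)\to\falg(H)$ and $\alg(G)\to\alg(H)$. The map for $(K,P)$ is
the composite of the other two.
\end{thm}

\begin{proof}
Lemma~\ref{l:break} gives $\Theta(T_G(h))=T_H(h)$, which proves the last
statement. By Lemma~\ref{l:height} it also shows that $\Theta$ maps tubings
onto tubings and vertices onto vertices. Given $u$ and $v$, choose $h$ on
$A\cup B$ as in the previous proof. Then
\[
\Theta(u*v)=\Theta(T_G(h))=T_H(h)=T_H(h|_A)*T_H(h|_B)=\Theta(u)*\Theta(v).
\qedhere
\]
\end{proof}

It remains to recognize the algebras at the two ends. For a permutation
$\sigma$, let $\tau(\sigma)$ be the planar binary tree whose root is the
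position of the largest value of $\sigma$, and whose two subtrees are built in
the same way from the values to its left and right. We recall that
$F_\sigma\mapsto F_{\tau(\sigma)}$ is a surjective algebra map
$\ssym\to\ysym$ (\cite{LR}; see \cite{AS} for the basis used here). This fact
serves only to identify $\alg(P)$.

\begin{cor}\label{c:between}
We have $\alg(K)=\ssym$ and $\alg(P)=\ysym$, and the map induced by $\tau$
factors into surjective algebra maps $\ssym\to\wsym\to\ysym$. In particular
$\wsym$ is a bimodule over $\ssym$, and $\ysym$ is a bimodule over $\wsym$.
\end{cor}

\begin{proof}
A tubing of $K_{[n]}$ is a chain of sets, so it is $T_K(h)$ for a unique
surjection $h:[n]\to[k]$. Vertices correspond to permutations. For surjections
$f:[p]\to[k]$ and $g:[q]\to[l]$, Theorem~\ref{t:cut} shows that the term
$(A,B)$ of their product is the surjection reading $f$ along $A$ and $g+k$
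along $B$. This is the definition of the product in $\ssym$, and also in
$\widetilde{\ssym}$ \cite[Section 6]{FS}.

Identify a binary tree with a vertex of the associahedron in the usual way:
number its internal nodes from left to right, and take the node sets of the
subtrees rooted at them. Then $T_P(\sigma)=\tau(\sigma)$, since removing the
highest node of a path leaves the paths to its left and right. So the products
of $\alg(P)$ and $\ysym$ are images of the product of $\ssym$ under the same
surjection, and they agree.
\end{proof}

\section{Algebras of simplices}\label{s:simp}

\subsection{Faces as words}
In \cite{FS} a face of the simplex with $n$ vertices is a tubing of the
edgeless graph on $[n]$. Apart from the universal tube, it is a selection of
some but not all of the singletons. Selecting all of them gives an additional
null face. Record a selection as a word of length $n$, with the letter $a$ at
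the selected nodes and $b$ elsewhere. Then $\widetilde{\dsym}$ has as basis
all words in $a$ and $b$, and the vertices are the words with exactly one $b$.

The term $(A,B)$ of the product in \cite[Definition 7.10]{FS} selects all of
$A$ and copies the second factor onto $B$. The coproduct restricts a selection
to an initial and a final segment. Write $\sh$ for the shuffle product of
words, $1$ for the empty word, and $\pi$ for the linear map that replaces
every $b$ by $a$. The two operations then read
\[
u\cdot v=\pi(u)\sh v,\qquad \Delta(u)=\sum_{u=u'u''}u'\otimes u''.
\]
The counit $\varepsilon$ takes the coefficient of $1$. The algebra $\dsym$ is
the span of the vertices with a two-sided unit adjoined.

\begin{thm}\label{t:hopf}
$\widetilde{\dsym}$ is a one-sided Hopf algebra: it is a graded bialgebra with
left unit $1$, and has the right antipode $S(u)=(-1)^na^n$ for $u$ of length
$n$. Moreover $\dsym$ is an associative graded algebra.
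\end{thm}

\begin{proof}
Words under $\sh$ and $\Delta$ form the classical shuffle bialgebra
\cite[Chapter 1]{Re}. Indeed, either iterated product lists the interleavings
of three words, and either iterated coproduct lists the cuts into three
pieces. Cutting a shuffle amounts to cutting both words and then shuffling the
two prefixes and the two suffixes.

As a substitution of letters, $\pi$ respects $\sh$ and $\Delta$, and
$\pi^2=\pi$. Hence
\begin{gather*}
(u\cdot v)\cdot w=\pi(u)\sh\pi(v)\sh w=u\cdot(v\cdot w),\\
\Delta(u\cdot v)=\bigl((\pi\otimes\pi)\Delta u\bigr)\sh\Delta v
=\Delta u\cdot\Delta v.
\end{gather*}
Clearly $1\cdot v=v$, and $\varepsilon$ is multiplicative. For $u$ of length
$n$,
\[
\sum_{u=u'u''}u'\cdot S(u'')=\sum_{i=0}^n(-1)^{n-i}\binom ni a^n
=\varepsilon(u)1.
\]
Finally, each term of $u\cdot v$ has as many letters $b$ as $v$ does. So the
span of the vertices is closed under the product, and adjoining a unit
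preserves associativity.
\end{proof}

\begin{rem}
Twisting a product by an operator such as $\pi$ is a standard device; compare
the averaging operators of \cite{Ag}. Forcey, Lauve and Sottile
\cite[Theorem 6.1]{FLS} have already obtained $\widetilde{\dsym}$ from a map
to the divided power Hopf algebra, which here is the image of $\pi$. The proof
above can be read as an elementary version of their construction.
\end{rem}

\subsection{Projection to the simplex}
For a vertex $u$ on $G_V$, let $\delta(u)$ be the word with $a$ at the nodes
lying in a proper tube of $u$ and $b$ elsewhere. This is the projection of
\cite{FS} that deletes all edges.

\begin{thm}\label{t:delta}
The rule $F_u\mapsto\delta(u)$ defines surjective algebra homomorphisms from
$\ssym$, $\wsym$ and $\ysym$ to $\dsym$.
\end{thm}

\begin{proof}
The unit goes to the unit, so we may work in positive degrees. For injective
$h$, the word $\delta(T(h))$ has a single $b$, at the highest node. This node
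can be anywhere, which gives surjectivity. When $u*v=T(h)$ as in the proof of
Theorem~\ref{t:main}, the highest node is that of $B$. So $\delta(u*v)$ reads
$a$ throughout $A$ and $\delta(v)$ along $B$, and this is the term $(A,B)$ of
$\delta(u)\cdot\delta(v)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
M.~Aguiar, \emph{Pre-Poisson algebras}, Lett. Math. Phys. \textbf{54} (2000),
263--277.

\bibitem{AA}
M.~Aguiar and F.~Ardila, \emph{Hopf monoids and generalized permutahedra},
arXiv:1709.07504.

\bibitem{AS}
M.~Aguiar and F.~Sottile, \emph{Structure of the Loday--Ronco Hopf algebra of
trees}, J. Algebra \textbf{295} (2006), 473--511.

\bibitem{BM}
E.~Barnard and T.~McConville, \emph{Lattices from graph associahedra and
subalgebras of the Malvenuto--Reutenauer algebra}, arXiv:1808.05670.

\bibitem{CD}
M.~Carr and S.~L. Devadoss, \emph{Coxeter complexes and graph-associahedra},
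Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{Ch}
F.~Chapoton, \emph{Alg\`ebres de Hopf des permutah\`edres, associah\`edres et
hypercubes}, Adv. Math. \textbf{150} (2000), 264--275.

\bibitem{CDO}
P.-L. Curien, B.~Delcroix-Oger and J.~Obradovi\'c, \emph{Tridendriform
algebras on hypergraph polytopes, the other way around}, arXiv:2606.17755.

\bibitem{FLS}
S.~Forcey, A.~Lauve and F.~Sottile, \emph{Cofree compositions of coalgebras},
arXiv:1012.3483.

\bibitem{FS}
S.~Forcey and D.~Springfield, \emph{Geometric combinatorial algebras:
cyclohedron and simplex}, J. Algebraic Combin. \textbf{32} (2010), 597--627;
arXiv:0908.3111.

\bibitem{LR}
J.-L. Loday and M.~O. Ronco, \emph{Hopf algebra of the planar binary trees},
Adv. Math. \textbf{139} (1998), 293--309.

\bibitem{MR}
C.~Malvenuto and C.~Reutenauer, \emph{Duality between quasi-symmetric
functions and the Solomon descent algebra}, J. Algebra \textbf{177} (1995),
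967--982.

\bibitem{Po}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res.
Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{Re}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Ro}
M.~Ronco, \emph{Generalized Tamari order}, in Associahedra, Tamari lattices
and related structures, Springer, Basel, 2012.

\bibitem{To}
A.~Tonks, \emph{Relating the associahedron and the permutohedron}, in Operads:
Proceedings of Renaissance Conferences, Contemp. Math. \textbf{202}, Amer.
Math. Soc., 1997, 33--36.

\end{thebibliography}

\end{document}
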